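\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Cl}{Cl}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Qhat}{\widehat{\mathbb Q}}
\newcommand{\Zhat}{\widehat{\mathbb Z}}
\newcommand{\cW}{\mathcal W}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem*{conj*}{Conjecture}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}

\theoremstyle{definition}
\newtheorem{Defi}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[Th]{Remark}

\begin{document}

\title[Coates's class number conjecture and Wieferich primes]{Growth of ideal class groups in cyclotomic $\widehat{\mathbb Z}$-extensions of totally real fields and Wieferich primes}
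\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coates conjectured that class numbers are bounded in the compositum of all the cyclotomic $\mathbb Z_\ell$-extensions of a totally real field.
We show that this conjecture is incompatible with the expected infinitude of Wieferich primes.\newline
(1) If there are infinitely many Wieferich primes, then the conjecture fails for $\mathbb Q(\sqrt3)$ and for a positive proportion of real quadratic fields, and its analogue for narrow class numbers fails for $\mathbb Q$.\newline
(2) For every prime $p$, we construct totally real fields for which the $p$-part of the conjecture is equivalent to the conjunction of three statements, one of which is that there are finitely many Wieferich primes to the base $p$.\newline
We do not obtain an unconditional counterexample.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Qhat$ be the compositum of the cyclotomic $\ZZ_\ell$-extensions of $\QQ$ over all primes $\ell$, so that $\Gal(\Qhat/\QQ)\simeq\Zhat$.
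For $N\ge1$, we denote by $\QQ(N)$ its subfield of degree $N$.
Given a number field $F$, put $F(N)=F\cdot\QQ(N)$ and write $h(F(N))$ for the class number of this field.
The $p$-part of $h(F(p^n))$ is described by K.~Iwasawa's asymptotic formula, and R.~Greenberg's conjecture \cite{Gre76} predicts that it is bounded when $F$ is totally real.
For abelian $F$ and $\ell\ne p$, L.~C.~Washington \cite{Was78} showed that the $p$-part of $h(F(\ell^n))$ is bounded.
E.~Friedman \cite{Fri82} extended this to all $N$ composed of finitely many given primes other than $p$.
In \cite[\S3]{Coa12}, J.~Coates proposed that for totally real fields one may allow all primes at once.

\begin{conj*}[Coates]
If $F$ is totally real, then $C(F):=\sup_{N\ge1}h(F(N))$ is finite.
\end{conj*}

To our knowledge, the conjecture has not been decided for any $F$.
The closest earlier work is that of G.~Gras \cite{Gra20}, which concerns $F=\QQ$.
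For an odd prime $p$ that splits completely in $\QQ(N)$, he shows that $p$ divides $h(\QQ(Np^n))$ for some $n$ precisely when $\QQ(N)$ is not $p$-rational.
Apart from the class number of $\QQ(N)$ itself, this is a condition on a $p$-adic regulator.
His extensive search recovers eight known examples, due to T.~Fukuda, K.~Horie, K.~Komatsu and T.~Morisawa, and finds no others.

In this article, we exhibit growth that does not depend on any regulator.
For a prime $p$, let
\[
\cW(p)=\{\ell\text{ an odd prime}: p^{\ell-1}\equiv1\pmod{\ell^2}\}
\]
be the set of \emph{Wieferich primes to the base $p$}.
For example, $1093,3511\in\cW(2)$ and $11\in\cW(3)$.
The usual probabilistic model predicts that $\cW(p)$ is infinite, with about $\log\log x$ elements up to $x$; see \cite{CDP97} for the base $2$.
We write $r_p$ for the $p$-rank of a finite abelian group and $\Cl^+$ for the narrow class group.

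\begin{lthm}
\label{thmA}
Let $d>1$ be a square-free integer whose odd part is congruent to $3$ modulo $4$, and let $F=\QQ(\sqrt d)$.
If $N$ is a product of distinct elements of $\cW(2)$, then
\[
r_2\big(\Cl(F(2N))\big)\ge N-1\qquad\text{and}\qquad r_2\big(\Cl^+(\QQ(2N))\big)\ge N-1.
\]
In particular, if $\cW(2)$ is infinite, then Coates's conjecture is false for $F$, and narrow class numbers are unbounded in $\Qhat$.
\end{lthm}

The same phenomenon occurs for every prime base.
For the fields in question, we can also say exactly what the $p$-part of the conjecture amounts to.

\begin{lthm}
\label{thmB}
Let $p$ be a prime.
There is a totally real field $F_0$ such that
\[
r_p\big(\Cl(F_0(pN))\big)\ge N-1
\]
whenever $N$ is a product of distinct elements of $\cW(p)$.
For $p=2$, any of the quadratic fields in Theorem~\ref{thmA} will do.
If $F$ is a totally real field containing $F_0$, then $\ord_p h(F(N))$ is bounded over all $N\ge1$ if and only if the following three conditions hold.
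\begin{enumerate}[(a)]
\item The set $\cW(p)$ is finite.
\item The numbers $\ord_p h(F(N))$ with $p\nmid N$ are bounded.
\item Greenberg's conjecture holds at $p$ for each $F(N)$ with $p\nmid N$; that is, $\ord_p h(F(Np^n))$ is bounded as $n\to\infty$.
\end{enumerate}
\end{lthm}

Thus Coates's conjecture implies that $\cW(p)$ is finite for \emph{every} prime $p$.
This falls short of a disproof, because no set $\cW(p)$ is known to be infinite.
The two theorems are themselves unconditional, and they give unconditional lower bounds for $C(F)$.
Although $\QQ(\sqrt3)$ has class number one, we find that $C(\QQ(\sqrt3))\ge2^{3837522}$.
Moreover, $\log C(F)$ exceeds a fixed positive power of the discriminant for infinitely many real quadratic fields $F$ (see \S\ref{S:unconditional}).

We now describe the proofs.
Primes that split completely in a tower and ramify in an auxiliary extension produce ideal classes by genus theory, provided that they outnumber the units.
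This idea is due to Iwasawa \cite{Iwa73}, who used it to construct $\Zp$-extensions with positive $\mu$-invariant; Washington \cite{Was75} applied it to the other primary parts of the class group.
In a totally real field, one split rational prime with cyclic inertia groups only balances the units.
However, a $p$-adic field containing $\mu_p$ has one more independent ramified character of order $p$ than its degree, and this extra character breaks the balance.
Local roots of unity are well known to contribute to Galois groups with ramification allowed at $p$, and Gras \cite[\S2.2]{Gra20} records their contribution for $p=2$ at the layers of $\Qhat$ indexed by Wieferich primes.
Here we turn that contribution into \emph{unramified} extensions by a single base change, independent of the layer.

In \S\ref{S:aux}, we construct the required base fields.
In \S\ref{S:genus}, we prove a lower bound and a vanishing criterion for the non-trivial isotypic components of $p$-class groups in extensions of degree prime to $p$.
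These are combined in \S\ref{S:conseq} to prove Theorems~\ref{thmA} and~\ref{thmB}.

\section{Constructing auxiliary totally real fields}
\label{S:aux}
We first record how a prime decomposes in $\Qhat$.
Recall that $\QQ(N)$ is totally real and unramified outside $N$, and that $\ell$ is totally ramified in $\QQ(\ell^n)$.

\begin{Lemma}
\label{lem:split}
Let $p$ be a prime.
\begin{enumerate}[(i)]
\item If $N$ is a product of distinct elements of $\cW(p)$, then $p$ splits completely in $\QQ(N)$.
\item If $\cW(p)$ is finite and $F$ is a number field, then the number of primes of $F(N)$ above $p$ is bounded independently of $N$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\ell\ne p$ be a prime.
The Galois group $\Gamma_\ell$ of the cyclotomic $\ZZ_\ell$-extension of $\QQ$ is the quotient of $\ZZ_\ell^\times$ by its torsion subgroup, and the Frobenius at $p$ is the class of $p$.
As $p$ is not a root of unity, the decomposition group $D_\ell\subseteq\Gamma_\ell$ at $p$ is open.
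For odd $\ell$, the map $x\mapsto x^{\ell-1}$ identifies $\Gamma_\ell$ with $1+\ell\ZZ_\ell$.
Hence $D_\ell\neq\Gamma_\ell$ if and only if $\ell\in\cW(p)$, and in that case $p$ splits completely in $\QQ(\ell)$.
This proves (i).

A closed subgroup of $\prod_\ell\Gamma_\ell$ is the product of its projections.
The decomposition group at $p$ in $\Gal(\Qhat/\QQ)$ is therefore $\Gamma_p\times\prod_{\ell\ne p}D_\ell$.
If $\cW(p)$ is finite, this subgroup has finite index, say $g$.
Then $F(N)$ has at most $g[F:\QQ]$ primes above $p$, which proves (ii).
\end{proof}

\begin{Defi}
\label{def:adm}
A totally real field $F_0$ is \emph{$p$-admissible} if $F_0(p)$ has a subfield $k$ such that
\begin{enumerate}[(a)]
\item $p$ is totally ramified in $k/\QQ$ (we allow $k=\QQ$);
\item $F_0(p)/k$ is abelian of exponent $p$;
\item the inertia group in $\Gal(F_0(p)/k)$ at the prime of $k$ above $p$ has $p$-rank greater than $[k:\QQ]$.
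\end{enumerate}
\end{Defi}

\begin{Lemma}
\label{lem:quad}
Let $d>1$ be square-free, with odd part congruent to $3$ modulo $4$.
Then $\QQ(\sqrt d)$ is $2$-admissible.
\end{Lemma}

\begin{proof}
Take $k=\QQ$ and $F_0=\QQ(\sqrt d)$, so that $F_0(2)=\QQ(\sqrt2,\sqrt d)$.
The extension $\QQ_2(\sqrt a)/\QQ_2$ is unramified only when $a$ lies in the square class of $1$ or $5$.
None of $2$, $d$ and $2d$ does, so all three quadratic subfields of $F_0(2)$ are ramified at $2$.
The inertia group is thus all of $\Gal(F_0(2)/\QQ)$, which has $2$-rank $2$.
\end{proof}

For odd $p$, we use the following case of the Grunwald--Wang theorem \cite[Chapter~X]{AT}: if $v$ is a prime of a number field $k$, then every character of $k_v^\times$ of odd prime order $p$ is the $v$-component of an id\`ele class character of $k$ of order $p$.

\begin{Lemma}
\label{lem:exist}
For every odd prime $p$, there is a $p$-admissible field of degree $(p-1)p^p$.
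\end{Lemma}

\begin{proof}
Choose an imaginary quadratic field $\QQ(\sqrt{-m})$ in which $p$ splits.
The abelian field $\QQ(\mu_p,\sqrt{-m})$ has degree $2(p-1)$ and two primes above $p$.
Complex conjugation interchanges these primes, and both completions are $\Qp(\mu_p)$.
The maximal real subfield $k$ therefore has degree $p-1$ and a single prime $v$ above $p$, with $k_v\simeq\Qp(\mu_p)$.
In particular, $p$ is totally ramified in $k$.

The unit group of $k_v$ is
\[
U_v\simeq\mu_{p-1}\times\mu_p\times\Zp^{p-1},
\]
so $\Hom(U_v,\ZZ/p\ZZ)$ has dimension $p$.
Extend the elements of a basis to $k_v^\times$ by making them trivial on a uniformizer.
Then extend them to id\`ele class characters of order $p$ by the Grunwald--Wang theorem.
Let $F_0/k$ be the extension cut out by these $p$ characters.
It has Galois group $(\ZZ/p\ZZ)^p$ and is totally ramified at $v$.
It is totally real, being Galois of odd degree over $k$.
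Finally, $F_0(p)/k$ is abelian of exponent $p$, and its inertia group at $v$ surjects onto $\Gal(F_0/k)$.
This inertia group has $p$-rank at least $p>[k:\QQ]$.
\end{proof}

\begin{rem}
If $k_v$ does not contain $\mu_p$, then $U_v/U_v^p$ has dimension $[k_v:\Qp]$, and condition (c) of Definition~\ref{def:adm} cannot hold.
The local roots of unity are therefore essential.
\end{rem}

\section{Genus theory on isotypic components}
\label{S:genus}
In this section, $p$ is a fixed prime and $A(L)$ denotes the $p$-part of the class group of a number field $L$.
For $p=2$, we write $A^+(L)$ for the $2$-part of the narrow class group.

\begin{Defi}
Let $\Delta$ be a finite abelian group of order prime to $p$, and let $e=|\Delta|^{-1}\sum_{\delta\in\Delta}\delta$.
For a $\Zp[\Delta]$-module $X$, we set $X^\natural=(1-e)X$.
\end{Defi}

Thus $X^\natural$ is the sum of the non-trivial isotypic components of $X$.
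We have $X=X^\Delta\oplus X^\natural$, and the functor $X\mapsto X^\natural$ is exact.
If $L'/L$ is Galois with group $\Delta$, then the two composites of the norm map and extension of ideals are multiplication by $|\Delta|$ and by $|\Delta|e$.
Consequently,
\begin{equation}
\label{eq:decomp}
A(L')\simeq A(L)\oplus A(L')^\natural.
\end{equation}

\subsection{A lower bound}
The next result is an equivariant form of the classical estimate from genus theory; compare \cite{Fur67}.

\begin{Th}
\label{th:lower}
Let $k$ be a totally real field, and let $L/k$ and $K/k$ be finite, totally real, abelian extensions.
Suppose that $\Gal(L/k)$ has exponent $p$ and that $\Delta=\Gal(K/k)$ has order $n$ prime to $p$.
Let $T$ be a finite set of finite primes of $k$ that split completely in $K$.
For $v\in T$, let $t_v$ be the $p$-rank of the inertia group at $v$ in $L/k$.
Then
\[
r_p\big(A(LK)^\natural\big)\ge(n-1)\Big(\sum_{v\in T}t_v-[k:\QQ]\Big).
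\]
If $p=2$, then also
\[
r_2\big(A^+(LK)^\natural\big)\ge(n-1)\sum_{v\in T}t_v.
\]
\end{Th}

\begin{proof}
Put $L'=LK$ and $G=\Gal(L'/K)\simeq\Gal(L/k)$, so that $\Gal(L'/k)=G\times\Delta$.
For a finite prime $w$ of $K$, let $U_w$ be the group of local units.
The reciprocity map sends $U_w$ onto the inertia group at $w$ in $G$; let $V_w$ be the kernel.
Write $J$ for the id\`ele group of $K$ and $J_\infty$ for its Archimedean part, and set
\[
H=K^\times\cdot J_\infty\cdot\prod_wV_w,\qquad B=(J/H)\otimes\Zp.
\]
The subgroup $H$ is open and of finite index in $J$.
It is stable under $\Delta$ because $L'/k$ is Galois.
By class field theory, $B$ is $\Delta$-equivariantly isomorphic to $\Gal(M/K)$ for a totally real abelian $p$-extension $M/K$ that is Galois over $k$.

Since $L'$ is totally real, the reciprocity map of $L'/K$ is trivial on $H$, and so $L'\subseteq M$.
The inertia group at $w$ in $M/K$ is the image of $U_w/V_w$ in $B$.
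As $U_w/V_w$ injects into $G$, this inertia group meets $\Gal(M/L')$ trivially.
Hence $M/L'$ is unramified everywhere, and $A(L')$ surjects $\Delta$-equivariantly onto $\Gal(M/L')$.
The action of $\Delta$ on $G=B/\Gal(M/L')$ is trivial, so we obtain a surjection
\begin{equation}
\label{eq:surj}
A(L')^\natural\twoheadrightarrow\Gal(M/L')^\natural=B^\natural.
\end{equation}

Let $E_K$ be the unit group of $K$.
An element of $\prod_wU_w$ lies in $H$ if and only if it is congruent to a global unit modulo $\prod_wV_w$.
This gives an exact sequence
\begin{equation}
\label{eq:exact}
(E_K\otimes\Zp)^\natural\longrightarrow\Big(\bigoplus_wU_w/V_w\Big)^\natural\longrightarrow B^\natural.
\end{equation}
The torsion subgroup $\{\pm1\}$ of $E_K$ is fixed by $\Delta$, and $(E_K\otimes\Zp)^\Delta=E_k\otimes\Zp$.
By Dirichlet's unit theorem, the first term of \eqref{eq:exact} is $\Zp$-free of rank
\[
([K:\QQ]-1)-([k:\QQ]-1)=(n-1)[k:\QQ].
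\]
If $v\in T$, then $\Delta$ permutes the primes $w\mid v$ simply transitively, and $U_w/V_w\simeq\FF_p^{t_v}$ for each of them.
Thus $\bigoplus_{w\mid v}U_w/V_w\simeq\FF_p[\Delta]^{t_v}$.
The middle term of \eqref{eq:exact} is therefore an $\FF_p$-vector space of dimension at least $(n-1)\sum_{v\in T}t_v$.
The $p$-rank of a finite abelian group is at least that of any subgroup or quotient, so the first inequality follows from \eqref{eq:surj} and \eqref{eq:exact}.

For the second, let $p=2$ and replace $J_\infty$ by its identity component in the definition of $H$.
The resulting extension $M/L'$ is unramified at all finite primes, so \eqref{eq:surj} holds with $A^+(L')$ in place of $A(L')$.
The sequence \eqref{eq:exact} remains exact once we add the group of signs at the real places of $K$ to $\bigoplus_wU_w/V_w$.
This group is isomorphic to $\FF_2[\Delta]^{[k:\QQ]}$, so the dimension of the middle term increases by $(n-1)[k:\QQ]$.
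\end{proof}

\subsection{A vanishing criterion}
In the opposite direction, no new classes appear in the cyclotomic $\Zp$-tower when the primes above $p$ do not split.
The argument is an isotypic version of the one in \cite{Iwa56}.

\begin{Th}
\label{th:vanish}
Let $K/K_0$ be an abelian extension of number fields whose Galois group $\Delta$ has order prime to $p$.
Suppose that only one prime of $K$ lies above each prime of $K_0$ dividing $p$, and that $A(K)^\natural=0$.
Then for all $n\ge0$,
\[
A(K(p^n))\simeq A(K_0(p^n)).
\]
\end{Th}

\begin{proof}
Put $L=K(p^n)$ and $G=\Gal(L/K)$.
Then $G$ is a cyclic $p$-group, $\Gal(L/K_0)=G\times\Delta$, and $L^\Delta=K_0(p^n)$.
By \eqref{eq:decomp}, it suffices to show that $A(L)^\natural=0$.

Let $M$ be the subfield of the Hilbert $p$-class field of $L$ for which $\Gal(M/L)$ is the module of coinvariants $A(L)_G$.
This field is Galois over $K_0$.
The group $\Gal(M/K)$ is a central extension of a cyclic group, so it is abelian, and $\Delta$ acts on it by conjugation.

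Only primes above $p$ can ramify in $M/K$.
Let $w$ be such a prime, with inertia group $I_w\subseteq\Gal(M/K)$.
By hypothesis $\Delta$ fixes $w$, so $I_w$ is $\Delta$-stable.
Since $M/L$ is unramified, $I_w$ injects into $G$.
Hence $\Delta$ acts trivially on $I_w$.
The quotient of $\Gal(M/K)$ by the subgroup generated by all the $I_w$ is a quotient of $A(K)$.
It follows that $\Gal(M/K)^\natural=0$.
In particular,
\[
\big(A(L)^\natural\big)_G=\Gal(M/L)^\natural=0.
\]
As $\Zp[G]$ is a local ring, Nakayama's lemma gives $A(L)^\natural=0$.
\end{proof}

\section{Consequences for Coates's conjecture}
\label{S:conseq}

\subsection{Growth at Wieferich layers}
We now apply Theorem~\ref{th:lower} to the fields of \S\ref{S:aux}.

\begin{Th}
\label{th:growth}
Let $F_0$ be $p$-admissible, and let $N$ be a product of distinct elements of $\cW(p)$.
Then $r_p\big(\Cl(F_0(pN))\big)\ge N-1$.
\end{Th}

\begin{proof}
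Let $k$ be as in Definition~\ref{def:adm}, and let $v$ be its prime above $p$.
Put $L=F_0(p)$ and $K=k(N)$.
Since $p\nmid N$, we have $LK=F_0(pN)$.
The prime $p$ splits completely in $\QQ(N)$ by Lemma~\ref{lem:split}(i), and it is totally ramified in $k$.
Hence $k\cap\QQ(N)=\QQ$, the degree $[K:k]$ equals $N$, and $v$ splits completely in $K$.
As $t_v-[k:\QQ]\ge1$, the claim follows from Theorem~\ref{th:lower} with $T=\{v\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The first inequality follows from Lemma~\ref{lem:quad} and Theorem~\ref{th:growth}.
For the second, apply the narrow case of Theorem~\ref{th:lower} with
\[
k=\QQ,\qquad L=\QQ(\sqrt2),\qquad K=\QQ(N),\qquad T=\{2\}.
\]
Here $t_2=1$ and $LK=\QQ(2N)$.
If $\cW(2)$ is infinite, then $N$ can be taken arbitrarily large, which gives the last assertion.
\end{proof}

\subsection{Stabilization of class groups}
The following result holds for every number field, and supplies the sufficiency of the three conditions in Theorem~\ref{thmB}.

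\begin{Th}
\label{th:stable}
Let $F$ be a number field.
Suppose that $\cW(p)$ is finite and that the numbers $\ord_ph(F(N))$ with $p\nmid N$ are bounded.
Then there is an integer $N_0$ prime to $p$ such that
\[
A(F(Np^n))\simeq A(F(N_0p^n))
\]
for all $n\ge0$ and all multiples $N$ of $N_0$ that are prime to $p$.
\end{Th}

\begin{proof}
For $N$ prime to $p$, consider the order of $A(F(N))$ and the number of primes of $F(N)$ above $p$.
Neither quantity decreases when $N$ is replaced by a multiple that is prime to $p$; for the first, this follows from \eqref{eq:decomp}.
The first is bounded by assumption, and the second by Lemma~\ref{lem:split}(ii).
We may therefore choose $N_0$ at which both attain their maximum.

Let $N$ be a multiple of $N_0$ prime to $p$.
Then each prime of $F(N_0)$ above $p$ has a unique extension to $F(N)$.
Furthermore, \eqref{eq:decomp} shows that $A(F(N))^\natural=0$ with respect to $\Gal(F(N)/F(N_0))$.
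Now apply Theorem~\ref{th:vanish}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $F_0$ be a $p$-admissible field, as provided by Lemmas~\ref{lem:quad} and~\ref{lem:exist}.
The lower bound is Theorem~\ref{th:growth}.
Let $F\supseteq F_0$ be totally real.

Suppose that $\ord_ph(F(N))\le b$ for all $N$.
Conditions (b) and (c) are then immediate.
To prove (a), recall that for any extension $L'/L$ of number fields, $h(L)$ divides $[L':L]h(L')$.
Indeed, if $H_L$ is the Hilbert class field of $L$, then $[H_L\cap L':L]$ divides $[L':L]$, and $[H_L:H_L\cap L']=[H_LL':L']$ divides $h(L')$.
Let $N$ be a product of distinct elements of $\cW(p)$.
The extension $F(pN)/F_0(pN)$ has degree at most $[F:F_0]$, so Theorem~\ref{th:growth} gives
\[
N-1\le\ord_ph(F_0(pN))\le b+\frac{\log[F:F_0]}{\log p}.
\]
Thus $N$ is bounded, and $\cW(p)$ is finite.

Conversely, assume (a), (b) and (c), and let $N_0$ be as in Theorem~\ref{th:stable}.
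Write an arbitrary positive integer as $N'p^n$ with $p\nmid N'$.
The extension $F(N_0N'p^n)/F(N'p^n)$ is abelian of degree prime to $p$.
By \eqref{eq:decomp} and Theorem~\ref{th:stable},
\[
A(F(N'p^n))\hookrightarrow A(F(N_0N'p^n))\simeq A(F(N_0p^n)).
\]
By (c), the order of the last group is bounded independently of $n$.
\end{proof}

\subsection{Unconditional lower bounds}
\label{S:unconditional}
The two classical Wieferich primes already force very large class groups.

\begin{Cor}
Let $F=\QQ(\sqrt d)$ be as in Theorem~\ref{thmA}.
Then $C(F)\ge2^{3837522}$, and $F(2186)$ has an infinite Hilbert $2$-class field tower.
The narrow class number of $\QQ(2186)$ is divisible by $2^{1092}$.
\end{Cor}

\begin{proof}
The first assertion is Theorem~\ref{thmA} with $N=1093\cdot3511=3837523$, and the last is the case $N=1093$.
By the Golod--Shafarevich criterion \cite{Roq67}, a totally real field $L$ has an infinite Hilbert $2$-class field tower if
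\[
r_2(\Cl(L))\ge2+2\sqrt{[L:\QQ]+1}.
\]
The field $L=F(2186)$ has degree $4372$.
The left-hand side is then at least $1092$, while the right-hand side is less than $135$.
\end{proof}

Finally, we let the base field vary.
The class number of a real quadratic field is bounded by a power of its discriminant $D_F$, but the same is far from true of $C(F)$.

\begin{Cor}
There is an absolute constant $c>0$ such that $C(F)\ge\exp(D_F^{\,c})$ for infinitely many real quadratic fields $F$ of odd discriminant.
\end{Cor}

\begin{proof}
Let $N=3^n$ with $n\geq 1$, so that $\QQ(N)\subset\QQ(\mu_{3N})$.
By Linnik's theorem \cite[Chapter~18]{IK04}, the least prime in a reduced residue class modulo $m$ is $O(m^\kappa)$, where $\kappa$ and the implied constant are absolute.
Hence there are primes
\[
v\equiv1\pmod{24N},\qquad v'\equiv1+12N\pmod{24N}
\]
of size $O(N^\kappa)$.
They are distinct and congruent to $1$ modulo $4$, and both split completely in $\QQ(N)$.
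The field $F=\QQ(\sqrt{vv'})$ has discriminant $vv'$, with $N^2<vv'=O(N^{2\kappa})$.
Theorem~\ref{th:lower}, applied with $p=2$, $k=\QQ$, $L=F$, $K=\QQ(N)$ and $T=\{v,v'\}$, gives $h(F(N))\ge2^{N-1}$.
Letting $n\to\infty$, we obtain the assertion for any $0<c<1/(2\kappa)$.
\end{proof}

\end{document}
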